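\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{\sc Claim}
\theoremstyle{definition}
\newtheorem{definition}{\bf Definition}[section]
\newtheorem{example}{\bf Example}[section]
\newtheorem*{remarks}{Remarks}

\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbf F}

\begin{document}

\title{The critical form-bound for stochastic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60H10 (primary), 37H10, 35K10 (secondary)}
\keywords{Stochastic flows, singular drifts, form-boundedness, strong solutions}

\begin{abstract}
We prove that the critical form-bound for the existence of a continuous stochastic flow of Brownian motion with singular drift in $\R^d$ lies between $(2d+11)^{-2}$ and $(4+o(1))d^{-2}$. The upper bound is given by a time-independent drift for which there is a pathwise unique strong solution from every point, but the solutions depend on this point discontinuously. For drifts with a critical singularity in time we find the threshold with its asymptotically exact constant.
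\end{abstract}

\maketitle

\section{Introduction}

We ask when the solutions of the stochastic equation
\begin{equation}
\label{sde}
\tag{SE}
X_t=x-\int_s^t b(r,X_r)dr+\sqrt2(W_t-W_s),\quad 0\le s\le t\le T,\quad x\in\R^d,\quad d\ge3,
\end{equation}
can be chosen to depend continuously on $x$. Here $W$ is a Brownian motion in $\R^d$ and $b$ is a Borel vector field, possibly locally unbounded.

A continuous flow is what passes the regularizing effect of the noise from single trajectories to transport equations, see Flandoli-Gubinelli-Priola \cite{FGP}. In the main existence theorems for \eqref{sde}, strong well-posedness has come together with such a flow. This is so for bounded drifts (Veretennikov \cite{V}, Mohammed-Nilssen-Proske \cite{MNP}), for the sub-critical Ladyzhenskaya-Prodi-Serrin class (Krylov-R\"ockner \cite{KR}, Zhang \cite{Z}), and for the critical one (R\"ockner-Zhao \cite{RZ}). All these drifts are form-bounded.

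\begin{definition}
We write $b\in\F_\delta$, and call $b$ form-bounded with form-bound $\delta$, if $|b|\in L^2_{\loc}([0,T]\times\R^d)$ and there is a function $0\le g\in L^1([0,T])$ such that, for a.e.\,$t$,
$$
\|b(t,\cdot)u\|_2^2\le\delta\|\nabla u\|_2^2+g(t)\|u\|_2^2,\qquad u\in W^{1,2}(\R^d).
$$
\end{definition}

Kinzebulatov-Madou \cite{KM1} proved weak existence and conditional uniqueness for \eqref{sde} when $\delta<d^{-2}$. For weak solvability the dependence on the dimension turned out to be unnecessary: Kinzebulatov-Sem\"enov reached $\delta<4$ for martingale solutions \cite{KS1} and, for $b=b(x)$, for Feller semigroups \cite{KS2}. Flows, on the other hand, have been constructed only for $\delta$ below an unspecified constant depending on $d$ \cite{KM2,LZ}. We show that for flows the dependence on $d$ cannot be removed, and that $d^{-2}$ is its true order.

\begin{definition}
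We say that $b$ \emph{has a continuous flow} if there is a random field $\varphi_t(x)$, a.s.\,continuous on $[0,T]\times\R^d$, such that $\varphi_\cdot(x)$ solves \eqref{sde} with $s=0$ for every $x$. Put
$$
\delta_*(d):=\sup\{\delta\mid\text{every $b\in\F_\delta$ has a continuous flow}\}.
$$
\end{definition}

In short, we prove the following.

\begin{theorem*}
One has $\delta_*(d)\ge(2d+11)^{-2}$ for all $d\ge3$, and $\delta_*(d)\le(4+o(1))d^{-2}$ as $d\to\infty$. Below the first bound the flow consists of homeomorphisms. Above the second bound continuity can fail even if \eqref{sde} has a pathwise unique strong solution from every point.
\end{theorem*}

The precise statements are Theorems \ref{thm1} and \ref{thm2}.

\begin{example}
Let $\xi$ consist of $m$ coordinates of $x\in\R^{2m+2}$, with $m$ large, and let $|b(x)|\le c|\xi|^{-1}$. By Hardy's inequality, $b\in\F_\delta$ with $\delta=4c^2(m-2)^{-2}$. So martingale solutions exist for all $c<m-2$. By Theorem \ref{thm1}, there is a flow of homeomorphisms if $c<\frac18$. By Theorem \ref{thm2}, continuity can be lost for any $c>\frac12$, and for any $c>1$ if one requires ${\rm div\,}b=0$.
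\end{example}

\begin{example}
If $|b(t,x)|^2\le\alpha/t$, then $b$ misses $\F_\delta$ only because $\int g\,dt$ diverges logarithmically. Theorem \ref{thm3} concerns the rate of such divergence. There our two bounds meet: the critical rate is $(1+o(1))/(8d)$.
\end{example}

\subsection*{Existing results}
Beck-Flandoli-Gubinelli-Maurelli \cite{BFGM} obtained Sobolev estimates for the stochastic transport equation with critical drift from a closed parabolic system for the moments of derivatives. Kinzebulatov-Sem\"enov-Song \cite{KSS} extended this method to $b=b(x)\in\F_\delta$. Strong solutions from every point were constructed in \cite{KM2} for small $\delta$; for Morrey drifts see Krylov \cite{Kr}.

The work closest to ours is Luo-Zhao \cite{LZ}. They construct a flow of homeomorphisms for sufficiently small $\delta$, allowing also multiplicative noise. Thus the new part of Theorem \ref{thm1} is its explicit range, which has the optimal order. They also give a large divergence-free drift in $L^\infty([0,T],L^d)$ for which there is no strong solution from the origin. Hess-Childs and Rowan \cite{HR} disprove strong solvability for drifts of negative H\"older regularity. For the attracting Hardy drift with $\delta>4(\frac d{d-2})^2$ even weak existence fails \cite[Sect.\,7]{BFGM}. In these examples the equation is already ill-posed at a fixed initial point.

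It is known in other settings that random initial points can behave worse than fixed ones. Li-Scheutzow \cite{LS} obtain explosion from exceptional points for an equation with multiplicative noise, and Burdzy-Kaspi \cite{BK} find branching in the skew Brownian flow. See also Shaposhnikov-Wresch \cite{SW} on pathwise versus path-by-path uniqueness.

\subsection*{About the proof}
(a) The lower bounds use the moment system of \cite{BFGM}, as do \cite{KSS,LZ}. We estimate it as a single equation for a tensor of order $p$. This gives the condition $(2p+1)\sqrt\delta<1$, which does not involve $d$. The dimension enters through the Sobolev embedding.

(b) The upper bounds rest on the observation that the digits of an initial point can carry information about the noise. We write $x=(y,\xi,\eta)\in\R^2\times\R^m\times\R^m$ and let the drift move only $y$. The variable $|\xi|$ serves as a clock: as it grows from $0$, it crosses infinitely many thin shells. In each shell the drift reads one digit of $\eta$ and applies the corresponding planar wave from a fixed finite list.

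For a fixed $\eta$ the waves are unrelated to the noise. On average they stretch distances more slowly than the shells grow, and this gives pathwise uniqueness. But for a given noise one can choose in each shell the wave that stretches most, and store these choices in $\eta$. There are about $m$ digits for each doubling of $|\xi|$, so each wave has to stretch only by a factor $1+O(1/m)$. This is why $\sqrt\delta$ of order $1/d$ suffices.

Shears on a sequence of scales were used in \cite{HR}, and the choice of an initial point according to the noise appears in \cite{LS}. Taking the best of many nearly independent Gaussian variables is the usual device of random coding.

\subsection*{Further discussion}
1.~We do not know whether $d^2\delta_*(d)$ converges. Our results place its limit points in $[\frac14,4]$. In particular, we leave open whether flows exist in the entire range $\delta<d^{-2}$ of \cite{KM1}.

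2.~The construction in (b) needs $d$ to be large, and we do not estimate how large. In the remaining dimensions the Hardy drift shows that $\delta_*(d)\le36$. Hence $\delta_*(d)$ is comparable to $d^{-2}$ for all $d\ge3$.

\subsection*{Notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\R^d)$, and $\|\cdot\|_{2,T}$ for the norm of $L^2([0,T]\times\R^d)$. Matrices and tensors carry the Euclidean norm. Put
$$
\rho_z(x):=e^{-\sqrt{1+|x-z|^2}},\qquad\rho:=\rho_0.
$$
A solution of \eqref{sde} is a continuous process, adapted to a filtration $(\mathcal F_t)$ for which $W$ is a Brownian motion, such that a.s.\,$\int_s^T|b(r,X_r)|dr<\infty$ and \eqref{sde} holds. It is strong if it is adapted to the completed filtration of $W$.

\section{Main results}

1.~An \emph{approximation} of $b\in\F_\delta$ is a sequence of vector fields $b_n\in C_c^\infty(\R^{1+d})$ that belong to $\F_\delta$ with a common $g$ and satisfy $\|\rho(b_n-b)\|_{2,T}\to0$. One is constructed in Section \ref{approx}. We denote by $\varphi^n_{s,t}$ the flow of diffeomorphisms of \eqref{sde} with drift $b_n$, and by $\psi^n_{s,t}$ its inverse.

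\smallskip

2.~We will use the following result of \cite[Theorem 2.1]{KM1}. Let $\delta<d^{-2}$ and $q\in]d,\delta^{-1/2}[$. For every $(s,x)$ the laws of $\varphi^n_{s,\cdot}(x)$ converge weakly to the law of a solution of \eqref{sde} such that
\begin{equation}
\label{kr}
\E\int_s^T|\mathsf fh|(t,X_t)dt\le c\big\|\mathsf f|h|^{\frac q2}\big\|_{2,T}^{\frac2q},\qquad\mathsf f\in\F_{\delta'},\ \delta'<\infty,\quad h\in C([0,T],\mathcal S).
\end{equation}
Here $\mathcal S$ is the Schwartz space, and $c$ depends only on $d,q,T$ and on the form-bounds and the functions $g$ of $b$ and $\mathsf f$. Every solution that satisfies \eqref{kr} with $|\mathsf f|=1$ and with $\mathsf f=b$ has this law.

\begin{theorem}
\label{thm1}
Let $p\ge2$ be an even integer and let $b\in\F_\delta$, $\delta<(2p+1)^{-2}$.

{\rm(\textit{i})} For each $s$ there is a random field $\varphi_{s,t}(x)$, independent of the approximation, such that
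$$
\big\|\rho\,\E\sup_{t}|\varphi^n_{s,t}-\varphi_{s,t}|\big\|_2\to0.
$$
For a.e.\,$x$ it is a strong solution of \eqref{sde}, and $\sup_{s,t,z}\E\int_{B(z,1)}|\nabla\varphi_{s,t}|^pdx<\infty$.

{\rm(\textit{ii})} Let $p\ge d+4$; such a $p$ exists if $\delta<(2d+11)^{-2}$. Then $\varphi^n_{s,t}(x)$ and $\psi^n_{s,t}(x)$ converge in probability, locally uniformly in $(s,t,x)$. Almost surely, for all $s\le r\le t$, the limits are mutually inverse homeomorphisms of $\R^d$ and $\varphi_{r,t}\circ\varphi_{s,r}=\varphi_{s,t}$.

For every $(s,x)$ the process $\varphi_{s,\cdot}(x)$ is a strong solution of \eqref{sde}. It is the only solution that satisfies \eqref{kr} with $|\mathsf f|=1$ and $\mathsf f=b$.
\end{theorem}

The next theorem is the principal result of the paper.

\begin{theorem}
\label{thm2}
Let $c>\frac12$. For every sufficiently large $m$ there is a vector field $b=b(y,\xi,\eta)$ on $\R^2\times\R^m\times\R^m$, smooth on $\{\xi\ne0\}$, such that
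$$
|b|\le c|\xi|^{-1},\qquad\text{so that }b\in\F_\delta\text{ with }\delta=\frac{4c^2}{(m-2)^2},\ g=0,
$$
and equation \eqref{sde} with $s=0$ has the following properties.

{\rm(\textit{i})} For every $x$ there is a strong solution $X^x$, and pathwise uniqueness holds among all solutions.

{\rm(\textit{ii})} There is a bounded countable set $E$ such that, almost surely, for every $t>0$ the map $x\mapsto X^x_t$ is not uniformly continuous on $E$. In particular, $b$ has no continuous flow.

{\rm(\textit{iii})} Almost surely, for no $t>0$ does the map $x\mapsto X_t^x$ (in a jointly measurable version) agree a.e.\,with a continuous function.

If $c>1$, then $b$ can be chosen divergence-free.
\end{theorem}

To state the result on singularities in time, put
$$
\alpha(b):=\limsup_{\varepsilon\downarrow0}\frac1{\log(1/\varepsilon)}\int_\varepsilon^T\|b(t,\cdot)\|_\infty^2dt.
$$
Let $\alpha_*(d)$ be the supremum of those $\alpha$ for which every $b$ with $\alpha(b)\le\alpha$ has a continuous flow.

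\begin{theorem}
\label{thm3}
One has $\alpha_*(d)\ge\frac{2d}{(4d+1)^2}$ for all $d\ge3$, and $\lim_{d\to\infty}d\,\alpha_*(d)=\frac18$.
\end{theorem}

\begin{remarks}
1.~In Theorem \ref{thm2} one can append coordinates on which $b$ neither depends nor acts. Hence $\delta_*(d)\le16c^2(d-7)^{-2}$ for every $c>\frac12$ and all large $d$, which is the bound in the introduction. For time-independent divergence-free drifts the threshold is at most $(16+o(1))d^{-2}$.

2.~The two theorems also give the order of the best Sobolev exponent of the flow as $\delta\downarrow0$. By Theorem \ref{thm1}(\textit{i}), in every dimension $\varphi_{s,t}\in W^{1,p}_{\loc}$ for $p<\frac1{2\sqrt\delta}-\frac52$. By Theorem \ref{thm2}(\textit{iii}) and the Sobolev embedding, this fails in a suitable dimension for $p>\frac{2+o(1)}{\sqrt\delta}$.
\end{remarks}

The lower bounds follow from one a priori estimate. For $b\in C_c^\infty$ and an integer $p\ge0$, consider the system for a tensor field $u=(u_{i_1\dots i_p})$:
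\begin{equation}
\label{sys}
(\partial_s+\Delta-b\cdot\nabla)u_{i_1\dots i_p}=\sum_{l=1}^p\sum_{k=1}^d(\partial_{i_l}b^k)\,u_{i_1\dots i_{l-1}k\,i_{l+1}\dots i_p},\qquad s\le t.
\end{equation}

\begin{proposition}
\label{energy}
Let $\varrho>0$ be a smooth weight with $|\nabla\varrho|\le\kappa\varrho$. Let $u$ be a smooth solution of \eqref{sys} such that $U:=\varrho u$ and its derivatives decay exponentially in $x$.

{\rm(\textit{i})} If $b\in\F_\delta$, $\delta<(2p+1)^{-2}$, then, with $C=C(p,\delta)$,
$$
\|U(s)\|_2^2+\int_s^t\|\nabla U\|_2^2dr\le C\exp\Big(C\int_s^t(\kappa^2+g)dr\Big)\|U(t)\|_2^2.
$$

{\rm(\textit{ii})} Without any assumption on the form-bound,
$$
\|U(s)\|_2\le\exp\Big(\int_s^t\big[(p+\tfrac12)^2\|b(r)\|_\infty^2+\kappa\|b(r)\|_\infty+\kappa^2\big]dr\Big)\|U(t)\|_2.
$$
\end{proposition}

Its counterpart for the upper bounds is Proposition \ref{stage} below.

\section{Examples}

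\subsection{The vector field of Theorem \ref{thm2}}
\label{constr}
We treat both cases at once. For a unit vector $\nu\in\R^2$, put $e_\nu:=\nu$ and $\varkappa:=1$ in the general case. Put $e_\nu:=\nu^\perp$ and $\varkappa:=\frac12$ in the divergence-free case. Then $\max_\nu(e_\nu\cdot w)(\nu\cdot w)=\varkappa|w|^2$ for all $w\in\R^2$, and our hypothesis reads $2c\varkappa>1$.

\smallskip

1.~\emph{The waves.} Choose $0<c_0<c$, $0<\varkappa_0<\varkappa$ and $f\in C^\infty(\R)$ such that
$$
|f|\le1,\qquad f(u+\pi)=-f(u),\qquad 2c_0\varkappa_0f_*>1,\quad\text{where }f_*:=\Big(\frac1{2\pi}\int_0^{2\pi}f^2du\Big)^{\frac12}.
$$
This is possible since $f_*$ can be arbitrarily close to $1$. Fix a finite set $\mathcal D$ of unit vectors with
\begin{equation}
\label{dir}
\max_{\nu\in\mathcal D}(e_\nu\cdot w)(\nu\cdot w)\ge\varkappa_0|w|^2,\qquad w\in\R^2.
\end{equation}
For an integer $M$, define an alphabet and two constants by
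$$
\mathcal A:=\{0\}\cup(\mathcal D\times\{1,\dots,M\}),\qquad K:=2|\mathcal A|,\qquad L:=1+\log K.
$$
We number the letters $0,1,\dots,|\mathcal A|-1$, the letter $0$ having number $0$.

Let $\gamma_M$ be the expected maximum of $M$ independent standard normal variables. As $M\to\infty$, we have $\gamma_M\sim\sqrt{2\log M}$ and $L\sim\log M$. Since $2c_0\varkappa_0f_*>1$, we can fix $M$ so that
\begin{equation}
\label{choiceM}
\sqrt2\,c_0\varkappa_0f_*\gamma_M(\sqrt L-12)\ge L+4.
\end{equation}
In particular, $L>144$. For a frequency $\omega\ge1$, to be fixed in Proposition \ref{stage}, put
$$
F_0:=0,\qquad F_{(\nu,q)}(y):=e_\nu f(2^q\omega\,\nu\cdot y),\qquad y\in\R^2.
$$
None of these objects depends on $m$.

\smallskip

2.~\emph{The shells.} For $m\ge2L$ and $j\ge0$ put
$$
a:=\frac{c_0}m,\qquad r_j:=e^{-jL/m},\qquad\ell_j:=\frac{r_j}m.
$$
The $j$-th shell, $j\ge1$, is $\{r_j<|\xi|\le r_{j-1}\}$. Fix $\chi\in C_c^\infty(]0,L[)$ with $0\le\chi\le1$ and $\chi=1$ on $[1,L-1]$. The function $\chi_j(\xi):=\chi(m\log(|\xi|/r_j))$ is supported inside the $j$-th shell.

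\smallskip

3.~\emph{The digits.} Let $0\le\zeta\le1$ be a smooth $1$-periodic function that equals $1$ on $[-\frac1{4K},\frac5{4K}]$ and is supported in $]-\frac1{2K},\frac3{2K}[\,+\,\mathbb Z$. Write $j=nm+l$ with $n\ge0$, $1\le l\le m$, and put
$$
\beta_{j,s}(\eta):=\zeta\big(K^n\eta_l-\tfrac{2s}K\big),\qquad s\in\mathcal A.
$$
For fixed $j$ these functions have disjoint supports. Define
\begin{equation}
\label{drift}
b:=(-v,0,0),\qquad v(y,\xi,\eta):=\sum_{j\ge1}\frac a{\ell_j}\chi_j(\xi)\sum_{s\in\mathcal A}\beta_{j,s}(\eta)F_s\Big(\frac y{\ell_j}\Big),
\end{equation}
with $b=0$ on $\{\xi=0\}$. Then $b$ is smooth on $\{\xi\neq0\}$, and $|b|\le c_0e^{L/m}|\xi|^{-1}\le c|\xi|^{-1}$ for large $m$. If $e_\nu=\nu^\perp$, then ${\rm div\,}b=0$.

A \emph{word} is a sequence $\sigma=(\sigma_j)_{j\ge1}$ in $\mathcal A$ with finitely many non-zero letters. It is stored in the point $\eta(\sigma)\in[0,1]^m$ with coordinates
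$$
\eta(\sigma)_l:=\sum_{n\ge0}2\sigma_{nm+l}K^{-n-1}.
$$
For $j=nm+l$ we have $K^n\eta(\sigma)_l-\frac{2\sigma_j}K\in[0,\frac1K]+\mathbb Z$. Put $\vartheta:=\frac{\log K}L<1$. On the $j$-th shell $|\xi|\le e^{-nL}$, that is, $|\xi|^\vartheta\le K^{-n}$. Therefore,
\begin{equation}
\label{read}
\chi_j(\xi)\neq0,\quad|\eta-\eta(\sigma)|\le\frac{|\xi|^\vartheta}{4K}\qquad\Rightarrow\qquad\beta_{j,s}(\eta)=\mathbf 1_{s=\sigma_j}.
\end{equation}

\smallskip

4.~\emph{Crossing one shell.} Write $W=(W^y,W^\xi,W^\eta)$. Let $\xi_t:=\sqrt2W^\xi_t$ and $T_j:=\inf\{t\mid|\xi_t|=r_j\}$. Then $T_j\downarrow0$, and $\xi_t\ne0$ for $t>0$. Consider the planar equation
\begin{equation}
\label{planar}
dy_t=v_t(y_t)dt+\sqrt2dW^y_t,\qquad v_t(y):=\sum_{i\ge1}\frac a{\ell_i}\chi_i(\xi_t)\sum_{s\in\mathcal A}\beta_{i,s}(t)F_s\Big(\frac y{\ell_i}\Big),
\end{equation}
with arbitrary measurable random \emph{weights} $\beta_{i,s}(t)\ge0$, $\sum_s\beta_{i,s}(t)\le1$. Whatever the weights are,
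\begin{equation}
\label{lip}
\|v_t\|_\infty\le c|\xi_t|^{-1},\qquad\|\nabla v_t\|_\infty\le Cm|\xi_t|^{-2}.
\end{equation}
So, away from $t=0$, equation \eqref{planar} is solved path by path, and the weights need not be adapted.

Fix $j\ge1$ and write $\E_j:=\E[\,\cdot\mid\mathcal F_{T_j}]$. Let $y_t$ and $y_t+w_t$ solve \eqref{planar} on $[T_j,T_{j-1}]$, with $\bar y:=y_{T_j}$ and $\bar w:=w_{T_j}\ne0$ being $\mathcal F_{T_j}$-measurable. Put $z_t:=\bar y+\sqrt2(W^y_t-W^y_{T_j})$ and
$$
Q:=\frac{|w_{T_{j-1}}|^2}{|\bar w|^2},\qquad
\Gamma:=\frac1{|\bar w|^2}\int_{T_j}^{T_{j-1}}\big(v_t(z_t+\bar w)-v_t(z_t)\big)\cdot\bar w\,dt.
$$
Given $\bar y$ and $\bar w$, the quantity $\Gamma$ is linear in the weights. Let $\Gamma_s$ be its value when $\beta_{j,s}\equiv1$ and all other weights vanish.

\begin{proposition}
\label{stage}
There exist $\omega$, $\varepsilon_0>0$ and $C$ such that the following holds for all large $m$ and all $j\ge1$.

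{\rm(\textit{i})} For arbitrary weights, $\E_j|Q^{\pm1}-1\mp2\Gamma|\le Cm^{-2}$.

{\rm(\textit{ii})} If the weights are measurable with respect to $\mathcal F_{T_j}\vee\sigma(W^\xi,W^\eta)$, then $|\E_j\Gamma|\le\frac1m$.

{\rm(\textit{iii})} On the event $\{|\bar w|\le\varepsilon_0\ell_j\}$ one has $\E_j\max_{s\in\mathcal A}\Gamma_s\ge\frac{L+2}m$.
\end{proposition}

These numbers are to be compared with the growth of the scale, $\log(r_{j-1}/r_j)=L/m$.

\subsection{Approximation}
\label{approx}
Let $b\in\F_\delta$. Extend $b$ and $g$ by zero outside $[0,T]$, and let $b_n$ be a mollification of $\mathbf 1_{|x|\le n}b$ in $(t,x)$ at scale $1/n$. By Jensen's inequality and translation invariance, $b_n\in\F_\delta$ with $g$ replaced by its mollification $g_n$. Since $g_n\to g$ in $L^1$, a subsequence of $\{g_n\}$ has an integrable majorant. The form inequality with $u=\sqrt\rho$ shows that $\|\sqrt\rho\,(b_n-b)\|_{2,T}$ is bounded. Together with the convergence in $L^2_{\loc}$, this gives $\|\rho(b_n-b)\|_{2,T}\to0$.

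\section{Proof of Proposition \ref{energy}}

We pair \eqref{sys} with $\varrho^2u$. Put $\gamma:=\nabla\varrho/\varrho$, so that $\varrho\nabla u=\nabla U-\gamma\otimes U$. Then
$$
\langle\Delta u,\varrho^2u\rangle=-\|\nabla U\|_2^2+\big\||\gamma|U\big\|_2^2,\qquad
|\langle b\cdot\nabla u,\varrho^2u\rangle|\le\big\||b|U\big\|_2\big(\|\nabla U\|_2+\kappa\|U\|_2\big).
$$
Each of the $p$ terms on the right of \eqref{sys} contributes, with $I$ denoting the remaining indices,
$$
\sum_{i,k,I}\langle\partial_ib^k,U_{kI}U_{iI}\rangle
=-\sum_{i,k,I}\langle b^kU_{iI},\partial_iU_{kI}\rangle-\sum_I\Big\langle\sum_kb^kU_{kI},\sum_i\partial_iU_{iI}\Big\rangle.
$$
By Plancherel's theorem, $\sum_I\|\sum_i\partial_iU_{iI}\|_2^2\le\|\nabla U\|_2^2$. So each of the two sums is at most $\||b|U\|_2\|\nabla U\|_2$ in absolute value, with no factor depending on $d$. We arrive at
\begin{equation}
\label{en}
-\frac12\frac d{ds}\|U\|_2^2+\|\nabla U\|_2^2\le\big\||b|U\big\|_2\big((2p+1)\|\nabla U\|_2+\kappa\|U\|_2\big)+\kappa^2\|U\|_2^2.
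\end{equation}

For (\textit{i}), we apply $b\in\F_\delta$ to the components of $U$, obtaining $\||b|U\|_2\le\sqrt\delta\|\nabla U\|_2+\sqrt g\|U\|_2$. With $\epsilon:=1-(2p+1)\sqrt\delta>0$, the right-hand side of \eqref{en} is at most
$$
(1-\tfrac\epsilon2)\|\nabla U\|_2^2+C(\kappa^2+g)\|U\|_2^2.
$$
For (\textit{ii}), we use instead
$$
(2p+1)\big\||b|U\big\|_2\|\nabla U\|_2\le\|\nabla U\|_2^2+(p+\tfrac12)^2\|b\|_\infty^2\|U\|_2^2.
$$
In both cases Gronwall's lemma ends the proof. \qed

\section{Proof of Proposition \ref{stage}}

All expectations in this section are conditional on $\mathcal F_{T_j}$. No constant depends on $m$, $j$, $\bar y$, $\bar w$ or the weights. Constants $C$ may depend on $\omega$, while constants $C_0$ do not.

\smallskip

1.~\emph{The radial motion.} For $t\ge T_j$ put
$$
R:=m\log\frac{|\xi_t|}{r_j},\qquad\tau:=m^2\int_{T_j}^t|\xi_r|^{-2}dr.
$$
By It\^o's formula, $R=\mu\tau+\sqrt2\tilde B_\tau$, where $\mu=1-\frac2m\in[\frac12,1]$ and $\tilde B$ is a Brownian motion independent of $\mathcal F_{T_j}$. The time $T_{j-1}$ corresponds to the hitting time $\tau_L$ of the level $L$. Let $D:=-\min_{\tau\le\tau_L}R$. The classical formulas for Brownian motion with constant drift give
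\begin{equation}
\label{rad}
L\le\E\tau_L\le2L,\quad{\rm Var\,}\tau_L\le16L,\quad\E e^{\tau_L/16}\le e^{L/2},\quad\mathbb P[D\ge u]\le e^{-u/2}.
\end{equation}
The mean occupation density of $R$ at the level $u$ is $\mu^{-1}(1\wedge e^{\mu u})$. So the mean $\tau$-time that $R$ spends outside $[1,L-1]$ before $\tau_L$ is at most $\mu^{-2}+2\mu^{-1}\le8$.

Write $\ell(t):=\ell_i$ when $\xi_t$ is in the $i$-th shell. On $[T_j,T_{j-1}]$ we have $e^{-1/2}|\xi_t|/m\le\ell(t)\le\ell_j$. Hence
\begin{equation}
\label{Lam}
S:=\frac{T_{j-1}-T_j}{\ell_j^2}\le\Lambda:=\int_{T_j}^{T_{j-1}}\frac{dt}{\ell(t)^2}\le3\tau_L,\qquad\Theta:=\max_t\frac{\ell_j}{\ell(t)}\le2e^{D/m}.
\end{equation}
The number of shells visited during this interval is at most $2+D/L$, so its mean is at most $3$.

Introduce the time $u=(t-T_j)/\ell_j^2\in[0,S]$, and put $\hat\chi(u):=\chi_j(\xi_t)$ and $H:=\int_0^S\hat\chi^2du$. In the $j$-th shell $du\ge d\tau$. Hence $\E(L-H)_+\le\E(L-\tau_L)_++8\le4\sqrt L+8$. Since $\sqrt H\ge\sqrt L-(L-H)_+/\sqrt L$, we obtain
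\begin{equation}
\label{H}
\E\sqrt H\ge\sqrt L-12.
\end{equation}

\smallskip

2.~\emph{Proof of} (\textit{i}), for any fixed $\omega$. We have $\|\nabla^kv_t\|_\infty\le Ca\,\ell(t)^{-1-k}$ for $k=0,1,2$. By Gronwall's lemma, on $[T_j,T_{j-1}]$
$$
|w_t-\bar w|\le Ca\Lambda e^{Ca\Lambda}|\bar w|,\qquad|w_t|\ge e^{-Ca\Lambda}|\bar w|,\qquad|y_t-z_t|\le Ca\ell_j\Lambda.
$$
The derivative $\dot w_t=v_t(y_t+w_t)-v_t(y_t)$ differs from $v_t(z_t+\bar w)-v_t(z_t)$ by at most
$$
\|\nabla v_t\|_\infty|w_t-\bar w|+\|\nabla^2v_t\|_\infty|y_t-z_t||\bar w|.
$$
The time integral of this expression is at most $Ca^2\Lambda^2\Theta e^{Ca\Lambda}|\bar w|$. We expand $|\bar w+(w_{T_{j-1}}-\bar w)|^2$, and then use $Q^{-1}=1-(Q-1)+(Q-1)^2Q^{-1}$. This gives
$$
|Q^{\pm1}-1\mp2\Gamma|\le Ca^2\Lambda^2\Theta e^{Ca\Lambda}.
$$
For large $m$ the mean of $\Lambda^2\Theta e^{Ca\Lambda}$ is bounded, by \eqref{rad}, \eqref{Lam} and the Cauchy-Schwarz inequality. Since $a=c_0/m$, (\textit{i}) follows.

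\smallskip

3.~\emph{Proof of} (\textit{ii}), for all large $\omega$. We condition also on $W^\xi$ and $W^\eta$. Then the weights and the path $\xi$ are fixed, while $W^y_{T_j+\cdot}-W^y_{T_j}$ is still a Brownian motion. The function $f'$ is smooth, $2\pi$-periodic and has zero mean. Hence $|\E f'(\theta+\sqrt2B_u)|\le C_0e^{-u}$ for all $\theta$, where $B$ is a standard Brownian motion.

Put $\omega_q:=2^q\omega$. We write the increment of $f$ in $\Gamma$ as an integral of $f'$. It follows that the shell $i$ and the letter $(\nu,q)$ contribute to the conditional mean of $\Gamma$ at most
$$
\int_0^\infty\frac{a\omega_q}{\ell_i^2}\,C_0e^{-\omega_q^2t/\ell_i^2}dt\le\frac{C_0a}\omega
$$
in absolute value. Only the visited shells contribute. So $|\E\Gamma|\le3|\mathcal A|C_0a/\omega$, which is at most $1/m$ if $\omega$ is large.

\smallskip

4.~For (\textit{iii}) we need to know that different letters give nearly independent results.

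\begin{claim}
\label{clt}
Fix $S_0<\infty$. For $\theta\in\R^M$ and a measurable function $h:[0,S_0]\to[0,1]$, put
$$
Z_q:=-\sqrt2\int_0^{S_0}h(u)f(\theta_q+\sqrt2\omega_qB_u)dB_u,\qquad V:=2f_*^2\int_0^{S_0}h^2du.
$$
Then $\E\max_{q\le M}Z_q-\gamma_M\sqrt V\to0$ as $\omega\to\infty$, uniformly in $\theta$ and $h$.
\end{claim}

\begin{proof}
The function $f$ has only odd harmonics. So
$$
G_{qq'}(u):=f(\theta_q+2^qu)f(\theta_{q'}+2^{q'}u)-f_*^2\mathbf 1_{q=q'}
$$
has zero mean over the period $2\pi$. Also $|G_{qq'}|\le1$. For an integer $n\ne0$,
$$
\E\Big|\int_0^{S_0}h^2e^{in\sqrt2\omega B_u}du\Big|^2\le\int_0^{S_0}\!\!\int_0^{S_0}e^{-n^2\omega^2|u-u'|}du\,du'\le\frac{2S_0}{n^2\omega^2}.
$$
Expanding $G_{qq'}$ in a Fourier series, we see that
$$
[Z_q,Z_{q'}]-V\mathbf 1_{q=q'}=2\int_0^{S_0}h^2G_{qq'}(\sqrt2\omega B_u)du
$$
has $L^2(\mathbb P)$ norm at most $C_0\sqrt{S_0}/\omega$. Here $[\cdot,\cdot]$ is the covariation at time $S_0$.

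The covariations are bounded by $2S_0$. Hence $\E\exp(i\lambda\cdot Z+\frac12[\lambda\cdot Z,\lambda\cdot Z])=1$ for $\lambda\in\R^M$, and so $\E e^{i\lambda\cdot Z}-e^{-V|\lambda|^2/2}\to0$ uniformly in $\theta$ and $h$. Thus, along any sequence $(\omega,\theta,h)$ with $\omega\to\infty$ and $V\to V_\infty$, the vector $Z$ converges in law to $N(0,V_\infty I)$. It is bounded in $L^2(\mathbb P)$, so $\E\max_qZ_q\to\gamma_M\sqrt{V_\infty}$. This proves the claim.
\end{proof}

5.~\emph{Proof of} (\textit{iii}). By \eqref{dir}, there is an $\mathcal F_{T_j}$-measurable $\nu\in\mathcal D$ with $\varkappa_1:=(e_\nu\cdot\bar w)(\nu\cdot\bar w)|\bar w|^{-2}\ge\varkappa_0$. The process $B_u:=\nu\cdot(W^y_t-W^y_{T_j})/\ell_j$ is a standard Brownian motion independent of $\xi$. Put $\theta_q:=\omega_q\nu\cdot\bar y/\ell_j$. If $|\bar w|\le\varepsilon_0\ell_j$, then Taylor's formula gives
\begin{equation}
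\label{taylor}
|\Gamma_{(\nu,q)}-a\varkappa_1N_q|\le Ca\varepsilon_0S,\qquad N_q:=\omega_q\int_0^S\hat\chi(u)f'(\theta_q+\sqrt2\omega_qB_u)du.
\end{equation}

Let $\Phi$ be a periodic primitive of $f$. We apply It\^o's formula to $\hat\chi(u)\Phi(\theta_q+\sqrt2\omega_qB_u)$. The two factors have no covariation, and $\hat\chi(0)=\hat\chi(S)=0$. Therefore,
$$
N_q=Z_q-\frac1{\omega_q}\int_0^S\Phi(\theta_q+\sqrt2\omega_qB_u)\,d\hat\chi(u),\qquad Z_q:=-\sqrt2\int_0^S\hat\chi f(\theta_q+\sqrt2\omega_qB_u)dB_u.
$$
Since $d\hat\chi=(\chi''+\mu\chi')(R)d\tau+\sqrt2\chi'(R)d\tilde B$ and $\E\tau_L\le2L$, we get $\E|N_q-Z_q|\le C_0/\omega$.

Now condition on $\xi$. On $\{S\le S_0\}$ we apply Claim \ref{clt} with $h=\hat\chi\mathbf 1_{[0,S]}$. On $\{S>S_0\}$ we use only that the conditional mean of $\max_qZ_q$ is non-negative. By \eqref{rad} and \eqref{Lam},
$$
\E[\sqrt H;\,S>S_0]\le\frac{\E S}{\sqrt{S_0}}\le\frac{6L}{\sqrt{S_0}}.
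$$
In view of \eqref{H}, this yields
$$
\E\max_qN_q\ge\sqrt2f_*\gamma_M\Big(\sqrt L-12-\frac{6L}{\sqrt{S_0}}\Big)-o(1)\qquad(\omega\to\infty),
$$
where $o(1)$ is uniform in $m$, $j$ and $\theta$.

By \eqref{choiceM}, we can fix $S_0$ and then $\omega$ so that $c_0\varkappa_0\E\max_qN_q\ge L+3$ and Step 3 applies. Finally, we fix $\varepsilon_0$ so that the mean of $Ca\varepsilon_0S$ in \eqref{taylor} is at most $1/m$. Then $\E\max_s\Gamma_s\ge(L+2)/m$. \qed

\section{Some corollaries of Proposition \ref{energy}}

In this section $p\ge2$ is even, $\delta<(2p+1)^{-2}$, and $b\in C_c^\infty\cap\F_\delta$ has flow $\varphi_{s,t}$. Put $P_{s,t}h:=\E h(\varphi_{s,t})$. The constants depend only on $d$, $p$, $\delta$, $T$ and $\|g\|_{L^1}$.

\begin{corollary}
\label{cor1}
For all $z\in\R^d$, $s<t$ and $q>0$,
\begin{align}
\|\rho_zP_{s,t}h\|_2&\le C\|\rho_zh\|_2,\label{ca}\\
\big\|\rho_z\E|\nabla\varphi_{s,t}|^p\big\|_2&\le C,\label{cb}\\
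\big\|\rho_z\E|\varphi_{s,t}-{\rm id}|^q\big\|_2&\le C_q(t-s)^{\frac q2}.\label{cc}
\end{align}
\end{corollary}

\begin{proof}
For $h\in C_c^\infty$, estimate \eqref{ca} is Proposition \ref{energy}(\textit{i}) for tensors of order $0$. It extends to all $h$ by density.

The tensor
\begin{equation}
\label{tensor}
u_{i_1\dots i_p}(s,x):=\E\prod_{l=1}^{p/2}\partial_{i_{2l-1}}\varphi_{s,t}(x)\cdot\partial_{i_{2l}}\varphi_{s,t}(x)
\end{equation}
is constant at $s=t$. It solves \eqref{sys}, which is the backward Kolmogorov equation for the pair $(\varphi,\nabla\varphi)$ written for polynomials in $\nabla\varphi$. Contracting the indices in pairs, we get $\E|\nabla\varphi_{s,t}|^p\le d^{p/4}|u(s)|$. So \eqref{cb} follows from Proposition \ref{energy}(\textit{i}).

Finally, apply the same proposition to $u(r)=\E e^{\lambda\cdot\varphi_{r,t}}$ and $\varrho=\rho_ze^{-\lambda\cdot x}$, with $|\lambda|=(t-s)^{-1/2}$ and $\kappa=1+|\lambda|$. We get $\|\rho_z\E e^{\lambda\cdot(\varphi_{s,t}-{\rm id})}\|_2\le C$. Letting $\lambda$ run over the $2d$ coordinate directions gives \eqref{cc}.
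\end{proof}

\begin{corollary}
\label{cor2}
Let $b'\in C_c^\infty\cap\F_\delta$, with the same $g$, have flow $\varphi'$. Then
$$
\big\|\rho\,\E|\varphi_{s,t}-\varphi'_{s,t}|\big\|_2\le C\|\rho(b-b')\|_{2,T}^{1/2}.
$$
\end{corollary}

\begin{proof}
Let $\varphi^\theta$ be the flow of $b'+\theta(b-b')\in\F_\delta$, $0\le\theta\le1$. By variation of constants,
$$
\partial_\theta\varphi^\theta_{s,t}=-\int_s^t\big[\nabla\varphi^\theta_{r,t}\,(b-b')(r)\big]\circ\varphi^\theta_{s,r}\,dr.
$$
Put $G(r):=\E|\nabla\varphi^\theta_{r,t}|$ for $s\le r\le t$, and $G(r):=0$ otherwise. Let $u$ be the tensor \eqref{tensor} of order $2$ for $\varphi^\theta$, also extended by zero. For every $\epsilon>0$ we have $G\le\epsilon^{-1}+\epsilon\sqrt d\,|u|$. Since $\varphi^\theta_{r,t}$ and $\varphi^\theta_{s,r}$ are independent, \eqref{ca} gives
\begin{align*}
\big\|\rho\,\E|\partial_\theta\varphi^\theta_{s,t}|\big\|_2&\le C\big\|\rho G|b-b'|\big\|_{2,T}\\
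&\le C\epsilon^{-1}\|\rho(b-b')\|_{2,T}+C\epsilon\big\||b-b'|\rho u\big\|_{2,T}\\
&\quad(\text{by $b-b'\in\F_{4\delta}$ and Proposition \ref{energy}(\textit{i})})\\
&\le C\epsilon^{-1}\|\rho(b-b')\|_{2,T}+C\epsilon.
\end{align*}
It remains to optimize in $\epsilon$ and integrate in $\theta$.
\end{proof}

For fixed $t$, the process $r\mapsto\varphi_{t-r,t}^{-1}(x)$ solves \eqref{sde} with the drift $-b(t-r,\cdot)\in\F_\delta$ and the Brownian motion $W_{t-r}-W_t$. So both corollaries hold for the inverse flows as well.

\section{Proof of Theorem \ref{thm1}}

\subsection{Proof of (\textit{i})}
For any $n,k,l$,
\begin{align}
\sup_t|\varphi^n_{s,t}-\varphi^k_{s,t}|\le{}&\int_s^T|b_n-b_l|(r,\varphi^n_{s,r})dr+\int_s^T|b_k-b_l|(r,\varphi^k_{s,r})dr\notag\\
&+\|\nabla b_l\|_\infty\int_s^T|\varphi^n_{s,r}-\varphi^k_{s,r}|dr.\label{split}
\end{align}
We take the norm $\|\rho\,\E(\cdot)\|_2$ and apply \eqref{ca} and Corollary \ref{cor2}. Letting $n,k\to\infty$ and then $l\to\infty$, we see that $\{\varphi^n\}$ is a Cauchy sequence. Two approximations can be interlaced, so the limit $\varphi$ does not depend on the approximation.

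By \eqref{ca} and Fatou's lemma, $\|\rho\,\E\int_s^T|h(r,\varphi_{s,r})|dr\|_2\le C\|\rho h\|_{2,T}$ for $h\in C_c$, and hence for all Borel $h$. So the splitting in \eqref{split} can be used with $(b,\varphi)$ in place of $(b_k,\varphi^k)$. It shows that the drift integrals converge. Thus $\varphi_{s,\cdot}(x)$ is a strong solution for a.e.\,$x$. The gradient bound follows from \eqref{cb} by weak compactness.

\subsection{Proof of (\textit{ii})}
1.~Let $B$ be a closed unit ball and $t<t'$. All constants below are independent of $n$. By \eqref{ca} and \eqref{cc},
$$
\E\int_B|\varphi^n_{0,t'}-\varphi^n_{0,t}|^pdx=\int_BP^n_{0,t}\big[\E|\varphi^n_{t,t'}-{\rm id}|^p\big]dx\le C(t'-t)^{\frac p2}.
$$
By \eqref{cb}, the gradient of the $L^p(\mathbb P)$-valued function $x\mapsto\psi^n_{0,t}(x)$ is bounded in $L^{2p}$ on all unit balls. Morrey's inequality yields
$$
\E|\psi^n_{0,t}(x)-\psi^n_{0,t}(x')|^p\le C\big(|x-x'|^{p-\frac d2}+|x-x'|^p\big).
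$$
We have $\psi^n_{0,t'}=\psi^n_{0,t}\circ\psi^n_{t,t'}$ with independent factors. So, by \eqref{cc},
$$
\E\int_B|\psi^n_{0,t'}-\psi^n_{0,t}|^pdx\le C(t'-t)^{\frac{2p-d}4}.
$$
We combine these bounds with \eqref{cb} and the inequality $\|h\|_{C(B)}\le C\|h\|_{L^p(B)}^{1-d/p}\|h\|_{W^{1,p}(B)}^{d/p}$, obtaining
\begin{equation}
\label{kolm}
\E\|\varphi^n_{0,t'}-\varphi^n_{0,t}\|^p_{C(B)}+\E\|\psi^n_{0,t'}-\psi^n_{0,t}\|^p_{C(B)}\le C(t'-t)^{\frac{(2p-d)(p-d)}{4p}}.
\end{equation}
The exponent exceeds $1$ because $p\ge d+4$.

\smallskip

2.~For fixed $t$, the sequences $\varphi^n_{0,t}$ and $\psi^n_{0,t}$ are Cauchy in $L^1(\mathbb P;L^1(B))$ by Corollary \ref{cor2}. They are bounded in $L^p(\mathbb P;W^{1,p}(B))$. Hence they are Cauchy in probability in $C(B)$. By \eqref{kolm} and Kolmogorov's criterion, the convergence is uniform in $t$.

Locally uniform convergence is preserved by composition. So $\varphi^n_{s,t}=\varphi^n_{0,t}\circ\psi^n_{0,s}$ and $\psi^n_{s,t}=\varphi^n_{0,s}\circ\psi^n_{0,t}$ converge as claimed. The flow and inverse identities pass to the limit along an a.s.\,convergent subsequence.

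\smallskip

3.~Fix $(s,x)$. Since $\delta<d^{-2}$, estimate \eqref{kr} holds for $\varphi^n_{s,\cdot}(x)$ uniformly in $n$, and for the limit $\varphi_{s,\cdot}(x)$. We use it, with $h$ a cutoff function of a large ball, in the splitting \eqref{split} with $(b,\varphi)$ in place of $(b_k,\varphi^k)$. It follows that the drift integrals converge in probability. So $\varphi_{s,\cdot}(x)$ is a strong solution.

Let $X$ be any solution in the stated class. Then $X$ has the law of $\varphi_{s,\cdot}(x)$. By \eqref{sde}, $W-W_s$ is a measurable function of $X$, so the joint laws with $W-W_s$ coincide too. Hence $X$ is the same function of $W-W_s$ as $\varphi_{s,\cdot}(x)$. \qed

\section{Proof of Theorem \ref{thm2}}

Let $b$ be given by \eqref{drift}, with $\omega$ from Proposition \ref{stage} and $m$ large. The $\xi$- and $\eta$-components of any solution are Brownian motions, so only the $y$-component has to be found.

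\subsection{Proof of (\textit{i})}
Let $x=(y_0,\xi_0,\eta_0)$. If $\xi_0\ne0$, then the $\xi$-component a.s.\,never vanishes. The equation for $y$ then has a bounded Lipschitz coefficient on $[0,T]$, and the assertion is classical.

Let $\xi_0=0$. Then $y$ has to solve \eqref{planar} with the weights $\beta_{j,s}(\eta_0+\sqrt2W^\eta_t)$, to which Proposition \ref{stage}(\textit{ii}) applies. By \eqref{lip}, solutions extend uniquely to all $t>T$.

Call an adapted process $y$ a \emph{$k$-solution} if it solves \eqref{planar} on $[T_k,\infty[$ and
$$
|y_{T_k}-y_0-\sqrt2W^y_{T_k}|\le c\int_0^{T_k}|\xi_t|^{-1}dt.
$$
By It\^o's formula for $|\xi_t|$ and scaling, the right-hand side has $L^2(\mathbb P)$ norm $Cr_k$. Let $w$ be the difference of two $k$-solutions. Proposition \ref{stage}(\textit{i}),(\textit{ii}) gives
$$
\E_j|w_{T_{j-1}}|^2\le\Big(1+\frac2m+\frac C{m^2}\Big)|w_{T_j}|^2\le e^{3/m}|w_{T_j}|^2,\qquad1\le j\le k.
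$$
(If $w_{T_j}=0$, then $w$ stays zero.) Therefore,
\begin{equation}
\label{contr}
\E|w_{T_j}|^2\le Cr_k^2e^{3k/m}=Ce^{-(2L-3)k/m},\qquad j\le k.
\end{equation}

Two solutions of \eqref{sde} are $k$-solutions for every $k$. By \eqref{contr} they agree at each $T_j$, and hence at all later times. Since $T_j\downarrow0$, pathwise uniqueness follows.

For existence, let $y^k$ equal $y_0+\sqrt2W^y$ up to $T_k$ and solve \eqref{planar} afterwards. Both $y^k$ and $y^{k+1}$ are $k$-solutions. By \eqref{contr}, $y^k_{T_j}$ converges a.s.\,for each $j$. By \eqref{lip}, $y^k$ then converges locally uniformly on $]0,\infty[$. The drifts are dominated by $c|\xi_t|^{-1}$, which is a.s.\,integrable on $[0,T]$. So the limit is a strong solution.

\subsection{Proof of (\textit{ii})}
Let $E$ be the set of points $(y,0,\eta(\sigma))$, where $\sigma$ is a word and $y=(0,0)$ or $y=(\varepsilon_0\ell_k,0)$, $k\ge1$. It is bounded and countable.

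\smallskip

1.~\emph{The word is read correctly for a short time.} Let $\epsilon>0$. Almost surely, for all small $t$, we have $|W^\eta_t|\le t^{1/2-\epsilon}$ and, by the Dvoretzky-Erd\H os test \cite{DE}, $|\xi_t|\ge t^{1/2+\epsilon}$. Since $\vartheta<1$, there is a random $t_0>0$ such that
$$
\sqrt2|W^\eta_t|\le\frac{|\xi_t|^\vartheta}{4K},\qquad0\le t\le t_0.
$$
By \eqref{read}, for all words $\sigma$ simultaneously, the equation started at $(y,0,\eta(\sigma))$ coincides on $[0,t_0]$ with \eqref{planar} for the constant weights $\beta_{j,s}=\mathbf 1_{s=\sigma_j}$. We call the latter the \emph{$\sigma$-equation}.

If $\sigma_j=0$ for $j>k$, then the drift vanishes on $[0,t_0\wedge T_k]$. In view of \eqref{lip}, we conclude:
\begin{equation}
\label{pbp}
\text{a.s., the integral equation \eqref{sde} has exactly one solution from each point of $E$.}
\end{equation}

\smallskip

2.~\emph{Choice of the word.} Fix $k$. We construct a random word $\sigma^k$ together with the solutions of the $\sigma^k$-equation started at $(0,0)$ and $(\varepsilon_0\ell_k,0)$. Let $w^k$ be their difference, and put
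$$
V_j:=\frac{\varepsilon_0^2\ell_j^2}{|w^k_{T_j}|^2}.
$$
Set $\sigma^k_j:=0$ for $j>k$. Then there is no drift before $T_k$, and $V_k=1$.

Suppose that the letters $\sigma_i^k$, $i>j$, have been chosen and are $\mathcal F_{T_j}$-measurable. They determine both solutions up to $T_j$, because the shells $i\le j$ are not visited before that time. If $V_j\ge1$, let $\sigma^k_j$ be the first letter $s$ that maximizes $\Gamma_s$. Otherwise, let $\sigma^k_j:=0$. This letter is $\mathcal F_{T_{j-1}}$-measurable, so the induction continues down to $j=1$.

On $[T_j,T_{j-1}]$ we have $\Gamma=\Gamma'+\Gamma_{\sigma^k_j}$, where $\Gamma'$ comes from the shells $i>j$. By Proposition \ref{stage}(\textit{ii}), $|\E_j\Gamma'|\le1/m$. Also $V_{j-1}=e^{2L/m}Q^{-1}V_j$. On $\{V_j\ge1\}$, Proposition \ref{stage}(\textit{i}),(\textit{iii}) gives
$$
\E_jV_{j-1}\le e^{2L/m}\Big(1-\frac{2(L+1)}m+\frac C{m^2}\Big)V_j\le\Big(1-\frac1m\Big)V_j.
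$$
On $\{V_j<1\}$ we have $\E_jV_{j-1}\le e^{2L/m}(1+\frac3m)\le2$. Hence $\E V_{j-1}\le(1-\frac1m)\E V_j+2$, and by induction $\E V_0\le2m$. That is,
$$
\sup_k\E|w^k_{T_0}|^{-2}<\infty.
$$
By Fatou's lemma, $\limsup_k|w^k_{T_0}|>0$ almost surely.

\smallskip

3.~\emph{Conclusion.} By \eqref{lip}, the distances between two solutions of \eqref{planar} at any two positive times are comparable, with a random constant that does not depend on the weights. So $\limsup_k|w^k_{t_0}|>0$.

Put $x_k:=(0,0,\eta(\sigma^k))$ and $x_k':=((\varepsilon_0\ell_k,0),0,\eta(\sigma^k))$. These points belong to $E$, and $|x_k-x_k'|\to0$. By Step 1, $|w^k_{t_0}|=|X^{x_k}_{t_0}-X^{x_k'}_{t_0}|$. Using the comparability once more, now for \eqref{sde}, we obtain that almost surely
$$
\limsup_{k\to\infty}|X^{x_k}_t-X^{x_k'}_t|>0\qquad\text{for all }t>0.
$$
By \eqref{pbp}, a continuous flow would a.s.\,agree with $X^x$ on $E$. It would be uniformly continuous there, which is impossible.

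\subsection{Proof of (\textit{iii})}
Fix $x_0\in E$. For $x\in\R^d$, let $v^x_t$ be the field $v(\cdot,\xi,\eta)$ evaluated along the $(\xi,\eta)$-component of $X^x$. By Step 1 above, $\int_0^T\|\nabla v^{x_0}_t\|_\infty dt<\infty$ a.s. Gronwall's lemma gives
$$
\sup_{t\le T}|X^x_t-X^{x_0}_t|\le\Big(2|x-x_0|+\int_0^T\|v^x_t-v^{x_0}_t\|_\infty dt\Big)\exp\int_0^T\|\nabla v^{x_0}_t\|_\infty dt.
$$
As $x\to x_0$, the function $\|v^x_t-v^{x_0}_t\|_\infty$ tends to $0$ for every $t>0$. It is bounded in $L^{3/2}(dt\times\mathbb P)$, since $\sup_{\xi_0}\E|\xi_0+\xi_t|^{-3/2}\le Ct^{-3/4}$. So it tends to $0$ in $L^1(dt\times\mathbb P)$, and $\sup_t|X^x_t-X^{x_0}_t|\to0$ in probability.

Since $E$ is countable, there are radii $\epsilon_n\downarrow0$ such that a.s.
$$
\epsilon_n^{-d}\int_{B(x_0,\epsilon_n)}1\wedge\sup_{t\le T}|X^x_t-X^{x_0}_t|\,dx\to0\qquad\text{for all }x_0\in E.
$$
On this event, a continuous function that agrees a.e.\,with $x\mapsto X^x_t$ must agree with it on $E$. This contradicts (\textit{ii}). \qed

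\section{Proof of Theorem \ref{thm3}}

1.~\emph{The lower bound.} Let $\alpha(b)<\alpha<\frac{2d}{(4d+1)^2}$ and $p:=2d$. Then
\begin{equation}
\label{expo}
\frac{p-d}2-\Big(p+\frac12\Big)^2\alpha>0.
\end{equation}
The Cauchy-Schwarz inequality on dyadic intervals gives, for small $\varepsilon$,
$$
\varsigma(\varepsilon):=\int_0^\varepsilon\|b(t)\|_\infty dt\le C\sqrt{\varepsilon\log(1/\varepsilon)}.
$$

On $[\varepsilon,T]$ the drift belongs to $\F_\delta$ for every $\delta>0$, with $g(t)=\|b(t)\|_\infty^2$. So Theorem \ref{thm1} provides a flow $\varphi_{s,t}(x)$, continuous for $0<s\le t\le T$. It satisfies
\begin{equation}
\label{close}
|\varphi_{s,t}(x)-x-\sqrt2(W_t-W_s)|\le\varsigma(t).
\end{equation}
The approximation of $\mathbf 1_{[\varepsilon,T]}b$ from Section \ref{approx} does not increase $\int\|b\|_\infty dt$ or $\int\|b\|^2_\infty dt$. We apply Proposition \ref{energy}(\textit{ii}) to the tensor \eqref{tensor} and pass to the limit, obtaining
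\begin{equation}
\label{grad}
\sup_z\E\int_{B(z,1)}|\nabla\varphi_{\varepsilon,t}|^pdx\le C\varepsilon^{-(p+\frac12)^2\alpha}.
\end{equation}

For $\varepsilon=2^{-k}\le t$ put $\varphi^\varepsilon_t(x):=\varphi_{\varepsilon,t}(x+\sqrt2W_\varepsilon)$. By \eqref{close}, $\varphi^{\varepsilon/2}_t(x)$ is the value of $\varphi_{\varepsilon,t}$ at a point within distance $\varsigma(\varepsilon)$ of $x+\sqrt2W_\varepsilon$. The map $\varphi_{\varepsilon,t}$ is independent of $W_\varepsilon$. So Morrey's inequality and \eqref{grad} give, for every closed unit ball $B$,
$$
\E\|\varphi^{\varepsilon/2}_t-\varphi^\varepsilon_t\|^p_{C(B)}\le C\varsigma(\varepsilon)^{p-d}\varepsilon^{-(p+\frac12)^2\alpha}.
$$
By \eqref{expo}, the right-hand side decays geometrically in $k$.

Thus, a.s., $\varphi^\varepsilon_t$ converges locally uniformly in $x$ for every rational $t>0$. Composing with $\varphi_{s,t}$, we get convergence for all $t>0$ to a field $\varphi_t$ such that $\varphi_t=\varphi_{s,t}\circ\varphi_s$. This field is continuous for $t>0$. By \eqref{close} it extends continuously to $t=0$, with $\varphi_0={\rm id}$. Since $\varphi_s(x)$ is independent of the increments of $W$ after $s$, the process $\varphi_\cdot(x)$ satisfies the equation on $[s,T]$ for each $s>0$. Letting $s\downarrow0$, we see that $b$ has a continuous flow.

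\smallskip

2.~\emph{The upper bound.} Let $c>\frac12$, let $m:=d-2$ be large, and let $v$ be the field \eqref{drift} of Theorem \ref{thm2}. We freeze a path of $\xi_t=\sqrt2W^\xi_t$ and define a deterministic drift on $\R^2\times\R^m=\R^d$ by
$$
\tilde b(t,y,\eta):=\big(-v(y,\xi_t,\eta),0\big).
$$
By Fubini's theorem, for almost every frozen path both \eqref{pbp} and the failure of uniform continuity in Theorem \ref{thm2}(\textit{ii}) hold a.s.\,with respect to $(W^y,W^\eta)$. For such a path, $\tilde b$ has no continuous flow.

The process $u\mapsto e^{u/2}\xi_{e^{-u}}$ is stationary and ergodic. So, for almost every path,
$$
\alpha(\tilde b)\le\lim_{\varepsilon\downarrow0}\frac{c^2}{\log(1/\varepsilon)}\int_\varepsilon^T\frac{dt}{|\xi_t|^2}=c^2\,\E|\xi_1|^{-2}=\frac{c^2}{2(d-4)}.
$$
Hence $\limsup_dd\,\alpha_*(d)\le c^2/2$ for every $c>\frac12$. Together with Step 1, this gives $d\,\alpha_*(d)\to\frac18$. \qed

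\end{document}
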